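# On Kingman's bound and the comparison to one fast server for the $G/GI/n$ queue with highly variable service times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the FCFS queue with $n$ servers and i.i.d. service times. Daley conjectured that Kingman's two-moment bound for the single-server queue holds for every $n$. We prove this, in a sharper form, whenever the residual life of the service time is new worse than used in expectation. The result holds for every $n$, every load below one, and every inter-arrival distribution with finite variance. It covers all service distributions with decreasing hazard rate, and all those with unimodal hazard rate (such as the log-normal) whose coefficient of variation is at least one.

For log-convex service densities, such as mixtures of exponentials, we prove more. For an arbitrary arrival process, each job's waiting time is smaller in the increasing convex order than it would be with a single server $n$ times as fast. Both proofs compare the queue to a system in which all servers pause whenever one of them runs out of work.

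*Key words:* many-server queues, Kingman's bound, stochastic comparison, renewal process, FKG inequality

*MSC:* 60K25

## 1. Introduction.

Few formulas in queueing theory are used as often as the bound of Kingman [12]. Let $L$ be the steady-state number of jobs waiting in a $GI/GI/1$ queue with traffic intensity $\rho<1$. Let $c_A$ and $c_S$ be the coefficients of variation of the inter-arrival and service times. The bound implies
$$
\mathbb E[L]\le \frac{c_A^2+c_S^2}{2(1-\rho)}. \tag{1}
$$
It was later sharpened by Daley [7]. For the $GI/GI/n$ queue with $n$ fixed, Köllerström [14] proved that the same expression describes the heavy-traffic limit. Daley conjectured that (1) holds for every $n$; see [8] and the history given by Li and Goldberg [15].

The classical multi-server bounds fall short of this by a factor that grows with $n$. For example, comparison to cyclic assignment (Kingman [13], Wolff [20]) gives
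$$
\mathbb E[L]\le \frac{c_A^2+n\rho^2c_S^2}{2(1-\rho)}.
$$
This settles the case of deterministic service. Exponential service can be treated through the explicit solution of the $GI/M/n$ queue.

Bounds of order $(1-\rho)^{-1}$ that are uniform in $n$ are recent. Gamarnik and Goldberg [10] dominated the queue by a system whose servers are kept busy with artificial jobs. Using that system, Li and Goldberg [15] obtained such a bound under a $2+\epsilon$ moment assumption, with a prefactor above $10^{21}$. Hong [11] obtained a far smaller prefactor when the mean residual service time is bounded.

Neither result gives (1) in general. Hong's assumption also excludes all heavy-tailed distributions, including the log-normal, which fits call center data well [3].

**Question 1.** For which service distributions does (1) hold for all $n$, all $\rho<1$, and all inter-arrival distributions?

Behind this lies a structural question. The right-hand side of (1) also bounds the queue in which the $n$ servers are replaced by one server working $n$ times as fast. Comparisons between these two systems have a long history; see Stidham [18], Brumelle [4], Arjas and Lehtonen [1], and Scheller-Wolf [17].

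**Question 2.** When is the waiting time with $n$ slow servers dominated by the waiting time with one fast server?

### 1.1. Our contribution.

We answer Question 1 positively for a broad class of service distributions with $c_S\ge1$. The class contains every gamma, Weibull, log-normal, inverse Gaussian, Pareto and hyperexponential distribution with $1\le c_S<\infty$. On this class we obtain Daley's sharpening of Kingman's bound. For Poisson arrivals we obtain the Pollaczek–Khinchine formula as an upper bound.

We answer Question 2 positively, in the increasing convex order, for every log-convex service density. This requires no assumption on the arrival process other than independence from the service times.

We do not resolve either question for arbitrary service distributions. In particular, no distribution with $c_S<1$ satisfies our hypotheses.

Our bounding system is a variant of the one in [10]. Instead of giving an idle server an artificial job, we pause all servers until the next arrival. The result is a single-server queue whose service times are the gaps of a superposition of $n$ renewal processes.

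For the mean, we square Lindley's recursion as in [12]. As in [11], what remains is a covariance term, and we show that in our system it has a sign. For the convex order, we replace the gaps by i.i.d. service times one at a time. That step uses the FKG inequality [9] and the positive dependence of renewal processes with log-convex densities, which was found by Burton and Waymire [5].

### 1.2. Outline of paper.

Section 2 states our results, and Section 3 constructs the bounding system. Sections 4 and 5 prove the two main theorems. Section 6 compares them to earlier bounds, and Section 7 lists open questions. Three calculations are deferred to the appendix, Section 8.

## 2. Main results.

Jobs $0,1,2,\dots$ arrive to an initially empty FCFS queue with $n\ge2$ servers. The time between the arrivals of jobs $j$ and $j+1$ is $A_j\ge0$. The service times $S_j$ are i.i.d., independent of $(A_j)$, and distributed as a r.v. $S$ with $\mathbb P(S>0)=1$ and $\mathbb E[S]<\infty$.

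Let $W_j$ be the waiting time of job $j$, excluding service. Let $\widehat W_j$ be its waiting time in the single-server queue with the same arrivals and service times $S_j/n$. Thus
$$
\widehat W_0=0,\qquad \widehat W_{j+1}=(\widehat W_j+S_j/n-A_j)^+.
$$

If $(A_j)$ is stationary, then $W_j$ and $\widehat W_j$ increase stochastically in $j$ (Loynes [16]). We denote their limits in distribution by $W$ and $\widehat W$. If the $A_j$ are i.i.d. copies of $A$, we put $\rho=\mathbb E[S]/(n\mathbb E[A])$, and Little's law gives $\mathbb E[L]=\mathbb E[W]/\mathbb E[A]$. We write $\sigma_A^2$ and $\sigma_S^2$ for the variances of $A$ and $S$.

Let $R$ have the residual life distribution of $S$, that is,
$$
\mathbb P(R>x)=\frac1{\mathbb E[S]}\int_x^\infty\mathbb P(S>y)\,dy.
$$
Our first result assumes that $R$ is new worse than used in expectation:
$$
\int_x^\infty \mathbb P(R>y)\,dy\ \ge\ \mathbb E[R]\,\mathbb P(R>x)\qquad\text{for all }x\ge0. \tag{C}
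$$

**Theorem 1.** *Suppose that the $A_j$ are i.i.d., that $\sigma_A,\sigma_S<\infty$, that $\rho<1$, and that (C) holds. Then for every $n$,*
$$
\mathbb E[W]\le\frac{\rho(2-\rho)\sigma_A^2+\sigma_S^2/n^2}{2\big(\mathbb E[A]-\mathbb E[S]/n\big)},
\qquad\text{equivalently}\qquad
\mathbb E[L]\le\frac{\rho(2-\rho)c_A^2+\rho^2c_S^2}{2(1-\rho)}.
$$
*In particular, (1) holds. If the arrivals are Poisson, then*
$$
\mathbb E[L]\le\frac{\rho^2(1+c_S^2)}{2(1-\rho)}.
$$

Condition (C) is easy to check. We prove the following in the appendix.

**Proposition 1.** *Suppose that $\sigma_S<\infty$.*

1. *Condition (C) implies $c_S\ge1$.*
2. *Condition (C) holds if $\mathbb E[S-x\mid S>x]$ is nondecreasing in $x$. In particular, it holds if $S$ has nonincreasing hazard rate.*
3. *Suppose that $S$ has unbounded support and a density whose hazard rate is first nondecreasing and then nonincreasing. Then (C) holds if and only if $c_S\ge1$.*

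Part 2 covers mixtures of exponentials, and the gamma and Weibull distributions with $c_S\ge1$. Part 3 covers the log-normal and inverse Gaussian distributions, whose hazard rates are unimodal [6], as well as the Pareto distribution.

Our second result concerns the whole waiting time distribution.

**Theorem 2.** *Suppose that $S$ has a log-convex density on $(0,\infty)$. Then for every $n$, every arrival sequence $(A_j)$, every $j\ge0$, and every nondecreasing convex $\psi:[0,\infty)\to\mathbb R$,*
$$
\mathbb E[\psi(W_j)]\le\mathbb E[\psi(\widehat W_j)].
$$
*If $(A_j)$ is stationary, then also $\mathbb E[\psi(W)]\le\mathbb E[\psi(\widehat W)]$.*

The arrivals here may be deterministic, batched, time-varying or long-range dependent, and $S$ may have infinite variance. Every mixture of exponentials has a log-convex density. This includes the gamma and Weibull distributions with shape parameter at most one, and the Pareto distribution of the second kind.

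Theorem 2 transfers single-server bounds to $n$ servers with no loss in the constants. For example, $\mathbb E[W^p]\le\mathbb E[\widehat W^p]$ for all $p\ge1$.

For a second example, suppose the $A_j$ are i.i.d. and $\mathbb E[e^{\theta(S/n-A)}]\le1$ for some $\theta>0$. Kingman's exponential bound [13] states that $\mathbb P(\widehat W>x)\le e^{-\theta x}$. Hence $\mathbb E[(W-y)^+]\le\theta^{-1}e^{-\theta y}$ for all $y\ge0$.

## 3. Upper bound.

In this section we construct the bounding system. Neither (C) nor log-convexity is needed here.

### 3.1. Additional definitions and notations.

In all proofs we rescale time so that $\mathbb E[S]=1$. We write
$$
\bar F(x)=\mathbb P(S>x),\qquad \bar F_e(x)=\int_x^\infty\bar F(y)\,dy=\mathbb P(R>x).
$$
When $\sigma_S<\infty$, we also write
$$
\varphi(x)=\int_x^\infty\bar F_e(y)\,dy,\qquad m=\mathbb E[R]=\tfrac12\mathbb E[S^2].
$$
Condition (C) then reads $\varphi\ge m\bar F_e$.

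Let $\mathcal N_1,\dots,\mathcal N_n$ be independent stationary renewal processes on $\mathbb R$ with renewal distribution $S$, viewed as sets of points. Let $\mathcal N^0$ be an independent two-sided renewal process with a point at $0$ and i.i.d. intervals distributed as $S$. Define
$$
\Pi^s=\mathcal N_1\cup\mathcal N_2\cup\dots\cup\mathcal N_n,\qquad 
\Pi=\mathcal N^0\cup\mathcal N_2\cup\dots\cup\mathcal N_n .
$$
Almost surely no two of these renewal processes share a point. Let $0=P_0<P_1<P_2<\cdots$ be the nonnegative points of $\Pi$, and put $G=P_1$.

We give each point $p$ of $\Pi$ or $\Pi^s$ two marks. The first is the length of the interval of its own renewal process that ends at $p$. The second is the sum of the ages of the $n$ processes at time $p$, where the process containing $p$ has age $0$. Neither mark depends on how the processes are labelled.

We use the following standard facts; see Baccelli and Brémaud [2, Chapter 1].

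**(F1)** The marked process $\Pi$ is the Palm version of the marked process $\Pi^s$, which has intensity $n$. Hence its law is unchanged when the origin is moved to $P_1$, and $\mathbb E[G]=1/n$. Moreover, for measurable $H\ge0$,
$$
\mathbb E[H(\Pi^s)]=n\,\mathbb E\int_0^{G}H(\Pi-t)\,dt .
$$

**(F2)** The unmarked set $-\Pi$ has the same law as $\Pi$.

**(F3)** Let $Y_i$ and $R_i$ be the age and the residual life of $\mathcal N_i$ at time $0$. Then $\mathbb P(Y_i>y,R_i>x)=\bar F_e(x+y)$. The intervals of $\mathcal N_i$ after $R_i$ are i.i.d. and independent of $(Y_i,R_i)$.

### 3.2. Bounding system: servers that pause together.

Informally, we start $n-1$ of the servers with independent residual service times. Whenever some server has no work, all servers pause until the next arrival. The positions of the servers relative to one another then no longer depend on the arrival times. The next lemma makes this precise.

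**Lemma 1.** *Take $\Pi$ independent of $(A_j)$. For each $j\ge0$, $W_j$ is stochastically dominated by*
$$
\max_{0\le l\le j}\Big(P_l-\sum_{i=j-l}^{j-1}A_i\Big).
$$

*Proof.* Condition on $(A_j)$. Let $\operatorname{sort}$ arrange the coordinates of a vector in nondecreasing order; this map is coordinatewise monotone. Let $\mathbf e_1=(1,0,\dots,0)$ and $\mathbf 1=(1,\dots,1)$. The Kiefer–Wolfowitz workload vector satisfies
$$
\mathbf w_0=\mathbf 0,\qquad \mathbf w_{j+1}=\big(\operatorname{sort}(\mathbf w_j+S_j\mathbf e_1)-A_j\mathbf 1\big)^+,
$$
and $W_j$ is the first coordinate of $\mathbf w_j$.

Let $\mathbf r_0=\operatorname{sort}(0,R_2,\dots,R_n)$, independent of $(S_j)$, and let $X_0=0$. Recursively, let $G_j$ be the smallest coordinate of $\mathbf r_j+S_j\mathbf e_1$, and put
$$
\mathbf r_{j+1}=\operatorname{sort}(\mathbf r_j+S_j\mathbf e_1)-G_j\mathbf 1,\qquad X_{j+1}=(X_j+G_j-A_j)^+ .
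$$
Each $\mathbf r_j$ is nonnegative and has first coordinate $0$.

We claim that $\mathbf w_j\le X_j\mathbf 1+\mathbf r_j$. This holds for $j=0$. If it holds for $j$, then
$$
\mathbf w_{j+1}\le\big((X_j+G_j-A_j)\mathbf 1+\mathbf r_{j+1}\big)^+\le X_{j+1}\mathbf 1+\mathbf r_{j+1}.
$$
Taking first coordinates and unfolding the recursion for $X_j$ gives
$$
W_j\le X_j=\max_{0\le l\le j}\sum_{i=j-l}^{j-1}(G_i-A_i).
$$

The recursion for $\mathbf r_j$ generates the nonnegative points of $\Pi$ in order: at the $j$th point, the renewal process containing that point draws a fresh interval $S_j$. So $(G_j)_{j\ge0}$ has the law of $(P_{j+1}-P_j)_{j\ge0}$. By (F1) and (F2), $(G_{j-1},\dots,G_0)$ has the same law as $(G_0,\dots,G_{j-1})$. Reversing the order of the gaps in the last display proves the lemma. ∎

## 4. Proof of Kingman's bound under (C).

Throughout this section the assumptions of Theorem 1 are in force. Let $T_0=0,T_1,T_2,\dots$ be a random walk with increments distributed as $A$, independent of $\Pi$. Take $A=T_1$, and define
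$$
M_j=\max_{0\le l\le j}(P_l-T_l),\qquad 
M_j'=\max_{0\le l\le j}\big((P_{l+1}-P_1)-(T_{l+1}-T_1)\big).
$$
By Lemma 1, $\mathbb E[W]\le\lim_j\mathbb E[M_j]$. By (F1), $M_j'$ has the law of $M_j$. Also, $A$ is independent of $(M_j',G)$.

Put $I_j=(A-G-M'_j)^+$. Then
$$
M_{j+1}-I_j=M_j'+G-A,\qquad M_{j+1}I_j=0. \tag{2}
$$
Let $b=\mathbb E[A]-1/n>0$ and $\delta_j=\mathbb E[M_{j+1}]-\mathbb E[M_j]\ge0$. Taking means in (2) gives
$$
\mathbb E[I_j]=b+\delta_j. \tag{3}
$$
Since $I_j\le A$, we have $\delta_j\le1/n$.

Finally, let $Y=Y_2+\dots+Y_n$, so that $\mathbb E[Y]=(n-1)m$. The r.v.s $M_j$, $M_j'$ and $G$ are bounded by the $(j+1)$st positive point of $\mathcal N^0$. That point has finite variance and is independent of $Y$. Hence all expectations below are finite.

### 4.1. Two covariance calculations.

The first calculation is the only place where (C) is used.

**Lemma 2.** $\mathbb E[YI_j]\le\mathbb E[Y]\,\mathbb E[I_j]$.

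*Proof.* Fix $i\ge2$. Increase $R_i$, keeping fixed the later intervals of $\mathcal N_i$, the other renewal processes, and the walk $(T_l)$. No $P_l$ decreases. Since
$$
G+M_j'=\max_{1\le l\le j+1}\big(P_l-(T_l-T_1)\big),
$$
$I_j$ does not increase. By (F3), it follows that $\mathbb E[I_j\mid Y_i,R_i]=\iota(R_i)$ for a nonincreasing function $\iota$ with $0\le\iota\le\mathbb E[A]$.

Again by (F3), $\mathbb E[Y_i;R_i>x]=\varphi(x)$. So (C) gives
$$
\operatorname{Cov}\big(Y_i,\mathbf 1\{R_i\le x\}\big)=m\bar F_e(x)-\varphi(x)\le0 .
$$
Write $\iota(R_i)=\int_0^{\mathbb E[A]}\mathbf 1\{\iota(R_i)>t\}\,dt$. Up to a null set, each event in this integral has the form $\{R_i\le x\}$ with $x\in[0,\infty]$. Thus $\operatorname{Cov}(Y_i,I_j)\le0$, and we sum over $i$. ∎

The second calculation is an identity, which we prove in the appendix.

**Lemma 3.** $\operatorname{Var}(G)+\frac2n\operatorname{Cov}(Y,G)=\sigma_S^2/n^2$.

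### 4.2. Proof of Theorem 1.

Let $S'$ and $Y'$ be the two marks of the point $P_1$. Between times $0$ and $P_1$ the sum of the ages grows by $nG$. At time $P_1$ one age drops from $S'$ to $0$. Therefore
$$
nG=S'+Y'-Y.
$$

By (F1), $(S',Y',M_j')$ has the law of $(S'',Y,M_j)$, where $S''$ is the length of the interval of $\mathcal N^0$ ending at $0$. This length has mean one and is independent of $M_j$. Multiplying the last display by $M_j'$ and taking means gives
$$
n\,\mathbb E[GM_j']=\mathbb E[M_j]+\mathbb E[YM_j]-\mathbb E[YM_j'].
$$
In the last term, substitute $M_j'=M_{j+1}-I_j-G+A$ from (2). Using $Y\ge0$, $M_j\le M_{j+1}$, Lemma 2 and (3), we get
$$
\begin{aligned}
n\,\mathbb E[GM_j']&\le\mathbb E[M_j]+\mathbb E[Y]\,\mathbb E[I_j]+\mathbb E[YG]-\mathbb E[Y]\,\mathbb E[A]\\
&=\mathbb E[M_j]+\delta_j\mathbb E[Y]+\operatorname{Cov}(Y,G).
\end{aligned} \tag{4}
$$

Now square (2) and take means. Since $\mathbb E[M_{j+1}^2]\ge\mathbb E[M_j^2]=\mathbb E[(M_j')^2]$, we obtain
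$$
\mathbb E[I_j^2]\le2\,\mathbb E[GM_j']-2\,\mathbb E[A]\,\mathbb E[M_j]+\operatorname{Var}(G)+\sigma_A^2+b^2 .
$$
Combining this with (4) and Lemma 3 yields
$$
2b\,\mathbb E[M_j]\le\sigma_A^2+\frac{\sigma_S^2}{n^2}+b^2-\mathbb E[I_j^2]+\frac2n\,\delta_j\mathbb E[Y]. \tag{5}
$$
The right-hand side is bounded above uniformly in $j$. So the nondecreasing sequence $\mathbb E[M_j]$ converges, and $\delta_j\to0$.

It remains to bound $\mathbb E[I_j^2]$ from below, for which we follow Daley [7]. Let
$$
e(a)=\mathbb E[(a-G-M_j')^+],\qquad \kappa=\mathbb E[I_j]/\mathbb E[A].
$$
By (3), $\kappa\ge1-\rho$. The function $e$ is convex with $e(0)=0$, so $e(a)-\kappa a$ changes sign at most once, from negative to positive. Moreover $\mathbb E[e(A)-\kappa A]=0$, and $e(a)+\kappa a$ is nondecreasing. It follows that
$$
\mathbb E\big[(e(A)-\kappa A)(e(A)+\kappa A)\big]\ge0.
$$
By Jensen's inequality,
$$
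\mathbb E[I_j^2]\ge\mathbb E[e(A)^2]\ge(1-\rho)^2\,\mathbb E[A^2]=b^2+(1-\rho)^2\sigma_A^2 .
$$
Substituting in (5) and letting $j\to\infty$ proves the first assertion.

If $A$ is exponential, the memoryless property gives $\mathbb E[I_j^2]=2\,\mathbb E[A]\,\mathbb E[I_j]\ge2b\,\mathbb E[A]$. Since $\sigma_A=\mathbb E[A]$, inequality (5) now gives
$$
2b\,\mathbb E[W]\le(\mathbb E[A]-b)^2+\frac{\sigma_S^2}{n^2}=\frac{\mathbb E[S^2]}{n^2}.
$$
This is the second assertion. ∎

## 5. Proof of the comparison to one fast server.

Throughout this section, $S$ has a log-convex density $f$ on $(0,\infty)$. Fix $k\ge1$ and real numbers $c_1,\dots,c_k$. For a configuration of points $x_1\le x_2\le\cdots$ in $[0,\infty)$, let
$$
\Psi=\max_{1\le l\le k}(x_l-c_l).
$$
We write $\Psi^s$, $\Psi^0$ and $\Psi^+$ for the value of $\Psi$ on $\Pi^s\cap(0,\infty)$, $\Pi\cap[0,\infty)$ and $\Pi\cap(0,\infty)$, respectively.

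The main step is to show that deleting the point at $0$ from $\Pi$ costs no more, in convex order, than an independent delay of $S/n$.

### 5.1. The FKG inequality and an exchange lemma.

We use the FKG inequality [9] in the following form. Let $\mu$ be a probability measure on the subsets of a finite set, and suppose that
$$
\mu(\xi\cup\zeta)\,\mu(\xi\cap\zeta)\ge\mu(\xi)\,\mu(\zeta)\qquad\text{for all }\xi,\zeta. \tag{6}
$$
Then any increasing event and any decreasing event are nonpositively correlated under $\mu$.

The restriction of $\mathcal N_i$ to an interval $[\alpha,\beta]$ has Janossy density
$$
J(\{y_1<\dots<y_r\})=\bar F(y_1-\alpha)\prod_{s=1}^{r-1}f(y_{s+1}-y_s)\,\bar F(\beta-y_r),\qquad J(\emptyset)=\bar F_e(\beta-\alpha).
$$
The next lemma is a stationary version of the observation underlying [5]. We prove it in the appendix.

**Lemma 4.** *$J$ satisfies (6) on the finite subsets of $(\alpha,\beta)$.*

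We deduce that a process which has been silent in the recent past is no more likely than any other process to contain a given future point. This remains true when the superposition is known.

**Lemma 5.** *Let $u>0$ and $\mathcal E_u=\{\mathcal N_1\cap[-u,0]=\emptyset\}$. Let $x_1<\dots<x_k$ be the first $k$ positive points of $\Pi^s$, and let $w\ge0$ be a measurable function of them. Then for all $l\le k$ and $i\ge2$,*
$$
\mathbb E[w;\ \mathcal E_u,\ x_l\in\mathcal N_1]\le\mathbb E[w;\ \mathcal E_u,\ x_l\in\mathcal N_i].
$$

*Proof.* By symmetry take $i=2$. By monotone convergence, it suffices to prove the inequality on the event $\{x_k\le\beta\}$ for each fixed $\beta>0$.

Condition on $\mathcal N_3,\dots,\mathcal N_n$ and on the unlabelled set $D=(\mathcal N_1\cup\mathcal N_2)\cap[-u,\beta]$. This determines the event $\{x_k\le\beta\}$ and, on that event, both $x_l$ and $w$. If $x_l\notin D$, both sides vanish, so suppose $x_l\in D$.

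The conditional law $\mu$ of $\xi=\mathcal N_1\cap[-u,\beta]$ is proportional to $J(\xi)J(D\setminus\xi)$, with $\alpha=-u$. Complementation exchanges unions and intersections. So by Lemma 4 both factors satisfy (6), and hence so does $\mu$.

The event $\mathcal E_u$ is decreasing in $\xi$, and the event $\{x_l\in\xi\}$ is increasing. The latter has probability $\frac12$, because $\mu$ is invariant under complementation. The FKG inequality gives
$$
\mu(\mathcal E_u,\ x_l\in\xi)\le\tfrac12\,\mu(\mathcal E_u)\le\mu(\mathcal E_u,\ x_l\notin\xi).
$$
Multiplying by $w$ and taking expectations completes the proof. ∎

### 5.2. Critical comparison result.

**Lemma 6.** *With $R$ independent of $\Pi$, $\Psi^s$ is stochastically dominated by $\Psi^0+R/n$.*

*Proof.* We interpolate by first running $\mathcal N_1$ alone at speed $n$, and then running all $n$ processes at unit speed. For $0\le u\le R_1$, define
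$$
\mathcal C_u=\{p-u:\ p\in\mathcal N_1,\ p>0\}\ \cup\ \bigcup_{i\ge2}\big(\mathcal N_i\cap(0,\infty)\big),\qquad V(u)=\frac un+\Psi(\mathcal C_u),
$$
with points listed according to multiplicity.

Then $V(0)=\Psi^s$. By (F3), $\mathcal C_{R_1}$ is independent of $R_1$ and has the law of $\Pi\cap[0,\infty)$. So $V(R_1)$ has the law of $\Psi^0+R/n$.

The function $V$ is Lipschitz. For fixed $u$, almost surely on $\{R_1>u\}$, the points of $\mathcal C_u$ are distinct and the maximum defining $\Psi(\mathcal C_u)$ is attained at a unique index. This is because the relevant points have a joint density. In that case
$$
V'(u)=\frac1n-\mathbf 1\{\text{the maximizing point comes from }\mathcal N_1\}.
$$

Let $g$ be bounded, nondecreasing and continuously differentiable, with bounded derivative. By Fubini's theorem, for each $K<\infty$,
$$
\mathbb E\big[g(V(R_1\wedge K))\big]-\mathbb E[g(V(0))]=\int_0^K\mathbb E\big[g'(V(u))V'(u);\ R_1>u\big]\,du. \tag{7}
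$$

Fix $u$, and use the fact that $\mathcal N_1-u$ has the same law as $\mathcal N_1$. Under this shift, the event $\{R_1>u\}$ becomes $\mathcal E_u$ up to a null set, and $\mathcal C_u$ becomes $\Pi^s\cap(0,\infty)$. Put
$$
w_l=g'(u/n+\Psi^s)\,\mathbf 1\{x_l-c_l=\Psi^s\}\ \ge0.
$$
The integrand in (7) then equals
$$
\sum_{l=1}^k\mathbb E\Big[w_l\Big(\frac1n-\mathbf 1\{x_l\in\mathcal N_1\}\Big);\ \mathcal E_u\Big]
=\frac1n\sum_{l=1}^k\sum_{i=2}^n\mathbb E\Big[w_l\big(\mathbf 1\{x_l\in\mathcal N_i\}-\mathbf 1\{x_l\in\mathcal N_1\}\big);\ \mathcal E_u\Big].
$$
By Lemma 5 this is nonnegative. Letting $K\to\infty$ in (7) completes the proof. ∎

The inversion formula turns this stochastic comparison into the convex comparison that we need.

**Lemma 7.** *With $S$ independent of $\Pi$, for all $y\in\mathbb R$,*
$$
\mathbb E[(\Psi^+-y)^+]\le\mathbb E[(\Psi^0+S/n-y)^+].
$$

*Proof.* Both $\Psi^+$ and $\Psi^0$ are integrable. For $0<t<G$, the value of $\Psi$ on the positive points of $\Pi-t$ is $\Psi^+-t$. By (F1), $\Psi^+-G$ has the law of $\Psi^0$. The inversion formula in (F1) therefore gives
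$$
\mathbb P(\Psi^s>y)=n\,\mathbb E\int_0^G\mathbf 1\{\Psi^+-t>y\}\,dt
=n\Big(\mathbb E[(\Psi^+-y)^+]-\mathbb E[(\Psi^0-y)^+]\Big).
$$
Since $R$ has density $\bar F$, we also have
$$
\mathbb P(\Psi^0+R/n>y)=\mathbb E\int_0^S\mathbf 1\{\Psi^0+s/n>y\}\,ds
=n\Big(\mathbb E[(\Psi^0+S/n-y)^+]-\mathbb E[(\Psi^0-y)^+]\Big).
$$
The claim now follows from Lemma 6. ∎

### 5.3. Proof of Theorem 2.

Condition on the arrival sequence. Put
$$
t_{j,l}=\sum_{i=j-l}^{j-1}A_i,\qquad Z_j=\max_{0\le l\le j}(P_l-t_{j,l}).
$$
We prove by induction on $j$ that
$$
\mathbb E[(Z_j-y)^+]\le\mathbb E[(\widehat W_j-y)^+]\qquad\text{for all }y\in\mathbb R. \tag{8}
$$
Both r.v.s are nonnegative, so at each step it suffices to consider $y\ge0$. For $j=0$ both r.v.s are $0$.

Let $j\ge1$. In the definition of $\Psi$, take $k=j$ and $c_l=t_{j-1,l-1}=t_{j,l}-A_{j-1}$. Then
$$
Z_j=(\Psi^+-A_{j-1})^+,\qquad \Psi^0=Z_{j-1}.
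$$
For $y\ge0$, Lemma 7 and the induction hypothesis (applied conditionally on $S$) give
$$
\begin{aligned}
\mathbb E[(Z_j-y)^+]&=\mathbb E[(\Psi^+-A_{j-1}-y)^+]\\
&\le\mathbb E[(Z_{j-1}+S/n-A_{j-1}-y)^+]\\
&\le\mathbb E[(\widehat W_{j-1}+S/n-A_{j-1}-y)^+]\\
&=\mathbb E[(\widehat W_j-y)^+].
\end{aligned}
$$
This proves (8).

By Lemma 1, (8) also holds with $W_j$ in place of $Z_j$. A nondecreasing convex function on $[0,\infty)$ is a constant plus a nonnegative mixture of the functions $(x-y)^+$, $y\ge0$. This gives the first assertion, after averaging over the arrivals. The second follows by monotone convergence. ∎

## 6. Comparison to other bounds from the literature.

### 6.1. Sharpness.

For $n=1$, the Poisson bound of Theorem 1 is the Pollaczek–Khinchine formula, and so is an equality. For each fixed $n$, the heavy-traffic limit of Köllerström [14] shows that the constant $(c_A^2+c_S^2)/2$ cannot be lowered as $\rho\uparrow1$.

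For exponential service, the gaps of $\Pi$ are i.i.d. copies of $S/n$. The bounding system of Lemma 1 is then exactly the fast single server, and Lemmas 2, 6 and 7 are equalities.

### 6.2. Bounds that are uniform in $n$.

For Poisson arrivals, Hong [11] proves $\mathbb E[L]\le R_{\max}/(1-\rho)$, where
$$
R_{\max}=\sup_x\frac{\mathbb E[S-x\mid S>x]}{\mathbb E[S]}.
$$
He also gives a refinement, in which Kingman's expression is accompanied by correction terms involving $R_{\max}$.

The quantity $(1+c_S^2)/2$ is an average of $\mathbb E[S-x\mid S>x]/\mathbb E[S]$ over $x$, so it never exceeds $R_{\max}$. For gamma service with shape $\alpha\le1$, Hong's constant is $1/\alpha$, while ours is $\rho^2(1+\alpha)/(2\alpha)$.

For log-normal and Pareto service, and for Weibull service with shape below one, $R_{\max}$ is infinite. The uniform bound previously available in these cases is that of Li and Goldberg [15], which needs a $2+\epsilon$ moment and has a prefactor above $10^{21}$. When $c_S\ge1$, Theorem 1 replaces it by the single-server constant and needs only two moments.

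## 7. Conclusion and open questions.

We have shown that Kingman's bound, with Daley's sharpening, holds for every number of servers when the residual service time is new worse than used in expectation. For log-convex service densities, $n$ slow servers give smaller waiting times than one fast server in the increasing convex order, whatever the arrival process.

Our results do not decide whether (1) holds for the $M/GI/n$ queue with an arbitrary service distribution. When (C) fails, the covariance in Lemma 2 can be positive, and an argument would have to use more of the true dynamics than our bounding system retains.

It would also be interesting to know whether Theorem 2 extends to all distributions with decreasing hazard rate. Log-convexity enters our proof only through Lemma 4 and the existence of a positive density.

## 8. Appendix.

### 8.1. Proof of Proposition 1.

Let $g=\varphi-m\bar F_e$, so that (C) is the statement $g\ge0$. We have $g(0)=g(\infty)=0$, and $g$ is the integral of the right-continuous function $\gamma=m\bar F-\bar F_e$. Also,
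$$
\gamma(0)=m-1=\tfrac12(c_S^2-1).
$$
If $g\ge0$, then $\gamma(0)\ge0$. This proves part 1.

For the other parts, it suffices to show that $\gamma$ is first nonnegative and then nonpositive.

In part 2, $\gamma(x)=\bar F(x)\big(m-\mathbb E[S-x\mid S>x]\big)$. The second factor is nonincreasing, as required.

In part 3, suppose $c_S\ge1$ and let $h$ be the hazard rate. Then $\gamma'=\bar F\,(1-mh)$ almost everywhere, and the set $\{h>1/m\}$ is an interval. Thus $\gamma$ is nondecreasing, then nonincreasing, then nondecreasing, where any of these pieces may be empty. It is nonnegative on the first piece because $\gamma(0)\ge0$. It is nonpositive on the last piece because $\gamma(\infty)=0$. It is monotone in between, so it has the required sign pattern. ∎

### 8.2. Proof of Lemma 3.

The r.v. $G$ is the minimum of $R_2,\dots,R_n$ and an independent copy of $S$. Hence $\mathbb P(G>x)=\bar F(x)\bar F_e(x)^{n-1}$. Put $K=\int_0^\infty\bar F_e(x)^n\,dx$. Since $\bar F_e'=-\bar F$, integration by parts gives
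$$
\mathbb E[G^2]=2\int_0^\infty x\,\bar F\,\bar F_e^{\,n-1}\,dx=\frac{2K}n.
$$
Using $\mathbb E[Y_i;R_i>x]=\varphi(x)$ and $\varphi'=-\bar F_e$, we similarly get
$$
\mathbb E[YG]=(n-1)\int_0^\infty\varphi\,\bar F\,\bar F_e^{\,n-2}\,dx=m-K.
$$
Therefore
$$
\operatorname{Var}(G)+\frac2n\operatorname{Cov}(Y,G)=\frac{2K}n-\frac1{n^2}+\frac2n\Big(m-K-\frac{(n-1)m}n\Big)=\frac{2m-1}{n^2}=\frac{\sigma_S^2}{n^2}. \qquad∎
$$

### 8.3. Proof of Lemma 4.

The function $J$ is strictly positive. So it suffices to show that, for $y\notin\xi$, the ratio
$$
\Delta=J(\xi\cup\{y\})/J(\xi)
$$
does not decrease when a further point is added to $\xi$. This ratio depends only on the nearest points of $\xi$ on each side of $y$. By reflection symmetry, we may assume that the added point becomes the nearest point to the left of $y$.

If $\xi$ has a point to the right of $y$, let $d$ be the distance to the nearest one, and put $q=f$. Otherwise let $d=\beta-y$ and $q=\bar F$.

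If the nearest point of $\xi$ to the left of $y$ is at distance $t$, then
$$
\Delta=q(d)\,\frac{f(t)}{q(t+d)}. \tag{9}
$$
If $\xi$ has no point to the left of $y$, then with $t_0=y-\alpha$,
$$
\Delta=q(d)\,\frac{\int_{t_0}^\infty f(t)\,dt}{\int_{t_0}^\infty q(t+d)\,dt}. \tag{10}
$$

By log-convexity, $f(t+s)/f(t)$ is nondecreasing in $t$ for every $s>0$. Taking $s=d$, or integrating over $s\ge d$, shows that $q(t+d)/f(t)$ is nondecreasing in $t$ for both choices of $q$.

Hence (9) is nonincreasing in $t$. Moreover, (10) is at most the value of (9) at $t_0$, and so at most its value at any $t<t_0$. Adding the point therefore cannot decrease $\Delta$. ∎
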